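\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{conjecture}[dfn]{Conjecture}
\newtheorem{Claim}[dfn]{Claim}

\newcommand{\dF}{\mathcal{F}}
\newcommand{\dM}{\mathcal{M}}
\newcommand{\dW}{\mathcal{W}}
\newcommand{\VC}{\operatorname{VC}}

\title{A Short Proof of the Yang--Yu Bound for Uniform Families with Bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl and Pach showed in 1984 that a family of $(d+1)$-subsets of an $n$-set with VC-dimension at most $d$ has at most $\binom nd$ members. In 1997, Ahlswede and Khachatrian found such a family with $\binom{n-1}{d}+\binom{n-4}{d-2}$ members. Building on work of Chao, Xu, Yip, and Zhang, Yang and Yu proved in 2025 that the maximum is $\binom{n-1}{d}+O(n^{d-2})$. We give a short, self-contained proof of their theorem. One element of the ground set, chosen by averaging, defines a map from all but $O(n^{d-2})$ members of the family to the $d$-sets avoiding that element. The sets omitted by this map make up for all but $O(n^{d-2})$ of its collisions.
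\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that, for $n\ge 2d+2$, no intersecting subfamily of $\binom{[n]}{d+1}$ is larger than a star, which has $\binom{n-1}{d}$ members. Frankl and Pach \cite{FP} and Erd\H{o}s \cite{Er} asked whether this remains true, for large $n$, if the intersection condition is weakened to a bound on the VC-dimension.

A family $\dF\subseteq 2^{[n]}$ \emph{shatters} a set $S$ if $\{F\cap S:F\in\dF\}=2^S$. Its \emph{VC-dimension} $\VC(\dF)$ is the largest size of a set that it shatters. Without a uniformity assumption, the largest size of a family with $\VC(\dF)\le d$ is $\sum_{i=0}^d\binom ni$, by the theorem of Sauer \cite{Sa}, Perles and Shelah \cite{Sh}, and Vapnik and Chervonenkis \cite{VC}.

For $\dF\subseteq\binom{[n]}{d+1}$ with $\VC(\dF)\le d$, Frankl and Pach \cite{FP} obtained $|\dF|\le\binom nd$. Ahlswede and Khachatrian \cite{AK} answered the question above in the negative, with a family of size $\binom{n-1}{d}+\binom{n-4}{d-2}$. Wang, Xu, and Zhang \cite{WXZ} showed that this size is optimal for $d=2$ and $n\ge7$. For every $d\ge3$, larger families were recently found by Tran and Xu \cite{TX} and by Zhao and Ge \cite{ZG}.

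The upper bound was first lowered by Mubayi and Zhao \cite{MZ}, for prime powers $d$, and by Ge, Xu, Yip, Zhang, and Zhao \cite{GXYZZ}. Chao, Xu, Yip, and Zhang \cite{CXYZ} then reached $\binom{n-1}{d}+O(n^{d-1-\frac1{4d-2}})$, and Yang and Yu \cite{YY} found the correct order of the error term. The purpose of this paper is to give a simpler proof of their result. Throughout, implied constants depend only on $d$, and $\binom ab=0$ unless $0\le b\le a$.

\begin{thm}[Yang and Yu]\label{thm:main}
For positive integers $n$ and $d$, a largest family $\dF\subseteq\binom{[n]}{d+1}$ with $\VC(\dF)\le d$ satisfies
\[
\binom{n-1}{d}+\binom{n-4}{d-2}\le|\dF|\le\binom{n-1}{d}+O(n^{d-2}).
\]
\end{thm}

We follow the terminology of \cite{YY}. For distinct $x_1,\dots,x_r\notin T$, the set $T\cup\{x_1,\dots,x_r\}$ is written $Tx_1\dots x_r$. Let $\dF\subseteq\binom{[n]}{d+1}$, and let $\partial\dF$ be the family of $d$-sets contained in some member of $\dF$. A \emph{certificate} of $F\in\dF$ is a set $T\subseteq F$ such that $G\cap F\ne T$ for all $G\in\dF$; in particular $T\neq F$. A shattered $(d+1)$-set must itself belong to $\dF$, so $\VC(\dF)\le d$ if and only if every member has a certificate. In that case we fix, for each $F\in\dF$, a certificate $c(F)$ of maximum size. The definition gives the following property:
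\begin{equation}\label{eq:cert}
\text{every member of $\dF$ that contains $c(F)$ meets $F\setminus c(F)$.}
\end{equation}
In particular,
\begin{equation}\label{eq:unique}
\text{if $|c(F)|=d$, then $F$ is the only member of $\dF$ that contains $c(F)$.}
\end{equation}

To prove the upper bound, we choose an element $v$ such that almost all $d$-sets containing $v$ lie in $c(\dF)$. This element splits $\dF$ into two parts:
\begin{itemize}
\item a family $\dF^1$ of size $O(n^{d-2})$, which is discarded;
\item a family $\dF^2$ with an explicit map $f$ to $\binom{[n]\setminus\{v\}}{d}$, whose collisions force many $d$-sets to be absent from $\partial\dF$, and hence from the image of $f$.
\end{itemize}

Several ingredients come from earlier work. The use of maximum certificates, and the fact that each is shared by a bounded number of members, are from \cite{CXYZ}, which builds on \cite{MZ}. That paper also counts the certificates through each element, uses near-injections into the $d$-sets, and shows that collisions over a common $(d-2)$-set produce quadratically many missing $d$-sets. Yang and Yu \cite{YY} choose their special elements by averaging and offset their losses against the $d$-sets outside $\partial\dF$, and we do the same.

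The new point is the property required of $v$, together with the map it provides. For almost every $(d-1)$-set $T$ there is exactly one member containing $Tv$, and this member tells us which element to delete from a set with certificate $T$. This replaces the main machinery of \cite{YY}: the classification of the members containing a $(d-1)$-element certificate, the removal of pairs and reassignment of certificates, and the half-integral map built from two special elements, with its case analysis and rounding.

Section 2 selects $v$ and bounds $|\dF^1|$. Section 3 defines $f$ and bounds $|\dF^2|$. Section 4 deduces Theorem~\ref{thm:main} and discusses what remains open.

\section{Construction of $\dF^1$ and $\dF^2$}

In this section and the next, $\dF\subseteq\binom{[n]}{d+1}$ has VC-dimension at most $d$, and $c$ is as above. Put $\dF_{\le s}:=\{F\in\dF:|c(F)|\le s\}$. Our first lemma is an explicit form of \cite[Claim 3.2]{CXYZ}. In place of the sunflower lemma used there, we use a branching argument of the kind given by Erd\H{o}s and Lov\'asz \cite{EL}.

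\begin{lem}\label{lem:fibre}
If $|T|=d+1-k$ with $k\ge1$, then $|c^{-1}(T)|\le k^k$. Hence $|\dF_{\le s}|=O(n^s)$ for $-1\le s\le d$.
\end{lem}

\begin{proof}
We show by induction on $r=0,\dots,k$ that each set $S\supseteq T$ of size $d+1-r$ lies in at most $k^r$ members of $c^{-1}(T)$. The case $r=0$ is trivial, and the case $r=k$ is the desired bound.

Let $r\ge1$. We may assume that $S\subseteq F$ for some $F\in c^{-1}(T)$. The subset $T\cup(F\setminus S)$ of $F$ is larger than $T$, so it equals $G\cap F$ for some $G\in\dF$. Then $G\cap S=T$. By \eqref{eq:cert}, every member of $c^{-1}(T)$ meets $G\setminus T$, which consists of $k$ elements outside $S$. So each member of $c^{-1}(T)$ containing $S$ contains one of the $k$ sets $Sx$ with $x\in G\setminus T$. By induction, there are at most $k\cdot k^{r-1}$ such members.
\end{proof}

Given $v\in[n]$, let $V:=[n]\setminus\{v\}$. Call a set $T\in\binom V{d-1}$ \emph{good} if $Tv\in c(\dF)$, and \emph{bad} otherwise. Define
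\[
\dF^2:=\{F\in\dF:\ v\in F,\text{ or }|c(F)|=d,\text{ or $c(F)$ is good}\}
\quad\text{and}\quad
\dF^1:=\dF\setminus\dF^2 .
\]

\begin{lem}\label{lem:vertex}
If $|\dF|\ge\binom{n-1}{d}$, then $v$ can be chosen so that there are $O(n^{d-2})$ bad sets and $|\dF^1|=O(n^{d-2})$.
\end{lem}

\begin{proof}
Let $\dW:=\binom{[n]}{d}\setminus c(\dF)$. By \eqref{eq:unique}, $c$ is injective on $\dF\setminus\dF_{\le d-1}$. So Lemma~\ref{lem:fibre} gives
\[
|\dW|=\binom nd-|\dF|+|\dF_{\le d-1}|\le\binom{n-1}{d-1}+|\dF_{\le d-1}|=O(n^{d-1}).
\]
Choose $v$ in at most $d|\dW|/n$ members of $\dW$. Since $Tv\in\dW$ for every bad $T$, there are at most $d|\dW|/n=O(n^{d-2})$ bad sets. If $F\in\dF^1$, then either $|c(F)|\le d-2$ or $c(F)$ is bad. Using Lemma~\ref{lem:fibre} again, we get
\[
|\dF^1|\le|\dF_{\le d-2}|+4d|\dW|/n=O(n^{d-2}).\qedhere
\]
\end{proof}

\section{Mapping $\dF^2$ to the $d$-subsets of $V$}

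The following lemma holds for any choice of $v$.

\begin{lem}\label{lem:map}
Let $\dM:=\binom Vd\setminus\partial\dF$. Then
\[
|\dF^2|\le\binom{n-1}{d}-\frac12|\dM|+d(d-1)\binom{n-1}{d-2}.
\]
\end{lem}

If $T$ is good, then by \eqref{eq:unique} exactly one member of $\dF$ contains $Tv$, and $c$ maps this member to $Tv$. Write this member as $Tv\cup\{a(T)\}$, where $a(T)\in V\setminus T$.

\begin{dfn}\label{dfn:f}
For $F\in\dF^2$, let
\[
f(F):=\begin{cases}
F\setminus\{v\} & \text{if $v\in F$ (type 1);}\\
c(F) & \text{if $v\notin F$ and $|c(F)|=d$ (type 2);}\\
F\setminus\{a(c(F))\} & \text{if $v\notin F$ and $c(F)$ is good (type 3).}
\end{cases}
\]
A \emph{collision} is an unordered pair of distinct members of $\dF^2$ with the same image under $f$.
\end{dfn}

Suppose $F$ has type 3 and $T=c(F)$. By \eqref{eq:cert}, the member $Tv\cup\{a(T)\}$ meets $F\setminus T$, and so $a(T)\in F$. Hence, in all three types, $f(F)$ is a $d$-subset of $F\cap V$. That is, $f$ maps $\dF^2$ into $\binom Vd\setminus\dM$.

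\begin{Claim}\label{clm:collision}
For each collision $\{F,F'\}$ there are $E\in\binom V{d-2}$ and distinct $x,y\in V\setminus E$ such that $Ex$ and $Ey$ are good, $a(Ex)\ne a(Ey)$, and
\begin{equation}\label{eq:collision}
F=Exy\cup\{a(Ex)\},\quad c(F)=Ex,\qquad F'=Exy\cup\{a(Ey)\},\quad c(F')=Ey.
\end{equation}
\end{Claim}

\begin{proof}
Let $D:=f(F)=f(F')$. Both $F$ and $F'$ contain $D$, so neither has type 2, by \eqref{eq:unique}. Only the set $Dv$ could have type 1, so we may assume that $F$ has type 3. Put $T:=c(F)$; then $T\subseteq D$ and $a(T)\notin D$. The set $Dv$ contains $Tv$ but not $a(T)$, so $Dv\notin\dF$. Thus $F'$ has type 3 as well.

Put $T':=c(F')$. Since $F=D\cup\{a(T)\}$ and $F'=D\cup\{a(T')\}$ are distinct, $a(T)\ne a(T')$. Therefore $T$ and $T'$ are distinct $(d-1)$-subsets of $D$, and we take $E:=T\cap T'$, $Ex:=T$ and $Ey:=T'$.
\end{proof}

For $E\in\binom V{d-2}$, let $H_E$ be the graph on $V\setminus E$ in which $xy$ is an edge if $E,x,y$ arise from a collision as in Claim~\ref{clm:collision}. Let $p_E$ be its number of edges. By \eqref{eq:collision}, the set $E$ and the edge $xy$ determine the collision, so there are at most $\sum_Ep_E$ collisions.

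\begin{Claim}\label{clm:missing}
Each $E\in\binom V{d-2}$ is contained in at least $p_E(p_E-1)$ sets of $\dM$.
\end{Claim}

\begin{proof}
Let $X$ be the set of ends of edges of $H_E$, and write $a_x:=a(Ex)$ for $x\in X$. We use two facts.
\begin{itemize}
\item[(i)] If $xy$ is an edge, then $a_x\ne a_y$, and every member of $\dF$ containing $Ex$ meets $\{y,a_x\}$.
\item[(ii)] If $x\in X$, then $a_x\notin X$.
\end{itemize}
Fact (i) follows from Claim~\ref{clm:collision} and \eqref{eq:cert}. For (ii), suppose $a_x\in X$. Then both $Ex$ and $Ea_x$ are good. The member $Exa_xv$ contains both $Exv$ and $Ea_xv$, so $c$ maps it to each of these two different sets, which is absurd.

If $xy$ and $xz$ were distinct edges, then the member $Exza_z$ would contain $Ex$. It would contain neither $y$ nor $a_x$, by (ii) and because $a_x\ne a_z$. This contradicts (i), so the edges of $H_E$ are pairwise disjoint and $|X|=2p_E$.

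Now let $xy$ and $zw$ be distinct edges with $a_x\ne a_z$. By (ii), the six elements $x,y,z,w,a_x,a_z$ are distinct, and they lie outside $E$. A member of $\dF$ containing $Exz$ has just one further element, and by (i) that element would lie in both $\{y,a_x\}$ and $\{w,a_z\}$. Hence $Exz\in\dM$.

For each of the $2p_E$ elements $x\in X$, each of the $p_E-1$ edges avoiding $x$ has an end $z$ with $a_z\ne a_x$, by (i). This gives at least $2p_E(p_E-1)$ ordered pairs $(x,z)$ with $Exz\in\dM$, and each set arises from at most two of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:map}]
If $d=1$, Claim~\ref{clm:collision} shows that $f$ is injective, and the lemma follows. Let $d\ge2$ and $q:=d(d-1)$. A $d$-set has $q/2$ subsets of size $d-2$, so Claim~\ref{clm:missing} gives $\sum_Ep_E(p_E-1)\le q|\dM|/2$. Every integer $p\ge0$ satisfies $p\le q+p(p-1)/q$, since either $p\le q$ or $p-1\ge q$. Therefore
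\[
\sum_Ep_E\le q\binom{n-1}{d-2}+\frac12|\dM|.
\]
A fibre of $f$ of size $r$ contains $\binom r2\ge r-1$ collisions. Hence
\[
|\dF^2|\le|f(\dF^2)|+\sum_Ep_E\le\binom{n-1}{d}-|\dM|+q\binom{n-1}{d-2}+\frac12|\dM|.\qedhere
\]
\end{proof}

\section{Conclusion}

We now combine the two estimates. For completeness we also verify the lower bound, using the construction of Ahlswede and Khachatrian \cite{AK} (see also \cite{MZ}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, we may assume $|\dF|\ge\binom{n-1}{d}$. Choose $v$ as in Lemma~\ref{lem:vertex}. By that lemma and Lemma~\ref{lem:map},
\begin{equation}\label{eq:final}
|\dF|=|\dF^1|+|\dF^2|\le\binom{n-1}{d}-\frac12|\dM|+O(n^{d-2})\le\binom{n-1}{d}+O(n^{d-2}).
\end{equation}

For the lower bound, a star suffices when $n\le3$, so let $n\ge4$. Take all $(d+1)$-sets containing $\{1,2\}$. For each $d$-set $D\subseteq[n]\setminus\{1,2\}$, take also $D\cup\{1\}$ if $3\in D$, and $D\cup\{2\}$ if $3\notin D$ or $4\in D$. Each $D$ is used twice if it contains $\{3,4\}$ and once otherwise, so the number of sets taken is
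\[
\binom{n-2}{d-1}+\binom{n-2}{d}+\binom{n-4}{d-2}=\binom{n-1}{d}+\binom{n-4}{d-2}.
\]
Every member meets $\{1,2\}$. Hence $F\setminus\{1,2\}$ is a certificate of a member $F$, unless $F=D\cup\{1\}$ or $F=D\cup\{2\}$ with $\{3,4\}\subseteq D$. In the first case $D\setminus\{4\}$ is a certificate, as every member that contains $3$ and avoids $1$ contains $4$. In the second case $D\setminus\{3\}$ is a certificate, as every member that avoids $2$ contains $3$. So this family has VC-dimension at most $d$.
\end{proof}

The argument also recovers the observation in \cite{YY} that a largest family covers almost all $d$-sets.

\begin{corollary}
If $\dF\subseteq\binom{[n]}{d+1}$ satisfies $\VC(\dF)\le d$ and $|\dF|\ge\binom{n-1}{d}$, then all but $O(n^{d-2})$ of the $d$-subsets of $[n]$ belong to $\partial\dF$.
\end{corollary}

\begin{proof}
Choose $v$ as in Lemma~\ref{lem:vertex}. A $d$-set outside $\partial\dF$ either lies in $\dM$ or equals $Tv$ for a bad set $T$. There are $O(n^{d-2})$ sets of the first kind by \eqref{eq:final}, and $O(n^{d-2})$ of the second kind by Lemma~\ref{lem:vertex}.
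\end{proof}

The constants are easy to follow through the proof. For fixed $d\ge2$ and $n\to\infty$, Lemma~\ref{lem:fibre} gives $|\dF_{\le d-2}|\le(27+o(1))\binom n{d-2}$ and $|\dW|\le(5+o(1))\binom n{d-1}$. Thus $|\dF^1|\le(67+o(1))\binom n{d-2}$, and
\[
|\dF|\le\binom{n-1}{d}+\bigl(d^2-d+67+o(1)\bigr)\binom n{d-2}.
\]
The families of \cite{AK} and \cite{TX} exceed $\binom{n-1}{d}$ by $(1+o(1))\binom n{d-2}$. It would be interesting to know whether the coefficient $1$ is the truth for every $d$. For $d=3$ there is a more precise prediction \cite{TX}.

\begin{conjecture}[Tran and Xu, 2026]
For $n$ sufficiently large, the largest size of a family $\dF\subseteq\binom{[n]}{4}$ with $\VC(\dF)\le3$ is $\binom{n-1}{3}+n-3$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{EKR} P. Erd\H{o}s, C. Ko, and R. Rado. Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

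\bibitem{FP} P. Frankl and J. Pach. On disjointly representable sets. \emph{Combinatorica}, 4(1):39--45, 1984.

\bibitem{Er} P. Erd\H{o}s. On some problems in graph theory, combinatorial analysis and combinatorial number theory. In \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, pages 1--17. Academic Press, 1984.

\bibitem{Sa} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{Sh} S. Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16:264--280, 1971.

\bibitem{AK} R. Ahlswede and L. H. Khachatrian. Counterexample to the Frankl--Pach conjecture for uniform, dense families. \emph{Combinatorica}, 17(2):299--301, 1997.

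\bibitem{WXZ} J. Wang, Z. Xu, and S. Zhang. Largest $3$-uniform set systems with VC-dimension $2$. arXiv:2505.07756, 2025.

\bibitem{TX} T. Tran and Z. Xu. Beating the Ahlswede--Khachatrian bound for the Erd\H{o}s--Frankl--Pach problem. arXiv:2606.23469, 2026.

\bibitem{ZG} X. Zhao and G. Ge. Recursive lifting beyond the Ahlswede--Khachatrian construction. arXiv:2607.04858, 2026.

\bibitem{MZ} D. Mubayi and Y. Zhao. On the VC-dimension of uniform hypergraphs. \emph{J. Algebraic Combin.}, 25(1):101--110, 2007.

\bibitem{GXYZZ} G. Ge, Z. Xu, C. H. Yip, S. Zhang, and X. Zhao. The Frankl--Pach upper bound is not tight for any uniformity. \emph{J. Combin. Theory Ser. A}, 217:106078, 2026.

\bibitem{CXYZ} T.-W. Chao, Z. Xu, C. H. Yip, and S. Zhang. Uniform set systems with small VC-dimension. \emph{Int. Math. Res. Not.}, 2025(17):rnaf269, 2025. arXiv:2501.13850.

\bibitem{YY} T. Yang and X. Yu. Maxmum size of a uniform family with bounded VC-dimension. arXiv:2508.14334, 2025.

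\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz. Problems and results on $3$-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 609--627. North-Holland, 1975.

\end{thebibliography}

\end{document}
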